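\documentclass[11pt,reqno]{amsart}
\usepackage{mathrsfs}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsfonts}

\def\inv{^{-1}}
\def\J{\mathrel{{\mathscr J}}}
\def\R{\mathrel{{\mathscr R}}}
\def\L{\mathrel{{\mathscr L}}}
\def\ov#1{\overline{#1}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\End}{End}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[A M\"obius Function for Every Finite Semigroup]{A M\"obius Function
for Every Finite Semigroup:\\ Multiplicity formulas in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg expressed the multiplicities in a character of a finite inverse
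semigroup through the M\"obius function of its idempotents. We extend his
formula to all finite semigroups and all fields. In characteristic zero the
M\"obius function is replaced by an explicit product of polynomials in sums of
idempotents. The reason this works is that the sum of the idempotents of a
$\mathscr J$-class has positive eigenvalues on every simple module with that
apex. As applications we obtain a primitive idempotent for each simple module
of an arbitrary finite monoid, and a formula for its Cartan matrix. In
characteristic $p$ we give a formula for Brauer characters. It requires only
products of idempotents when these contain no subgroup of order divisible by
$p$, and we show that this condition cannot be relaxed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
For a finite group, the multiplicity of an irreducible character in a given
character is a single character sum. For a finite semigroup $S$ the picture is
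less complete. The irreducible representations are indexed by those of the
maximal subgroups $G_e$, and the complex character table is
invertible~\cite{McAlister,RhodesZalc}, \cite[Chapter~7]{book}. So a character
does determine its multiplicities. To write down the table, however, one must
first find all the irreducible characters of $S$, and this involves the image
of each sandwich matrix in each irreducible representation of the
corresponding group. Inverting the table has remained the general method. It
is used, for instance, in Thi\'ery's formula for the Cartan
matrix~\cite{Thiery}, in the algorithms of Charles~\cite{Charles} and in the
work of He and Tubbenhauer on tensor powers~\cite{HT}.

Steinberg~\cite[Theorem~5.1]{mobius2} found a way around the table for inverse
semigroups. Let $\theta$ be a character of $S$ over a field of characteristic
zero, put $\theta_s(g)=\theta(sg)$, and let $\chi$ be an irreducible character
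of $G_e$ whose endomorphism algebra has dimension $d$. He showed that the
multiplicity $m$ in $\theta$ of the irreducible character of $S$ indexed by
$\chi$ satisfies
\begin{equation}\label{classical}
md=\sum_{f\leq e}(\chi,\theta_f)_{G_e}\,\mu_E(f,e),
\end{equation}
where $\mu_E$ is the M\"obius function of the poset of idempotents. By passing
to quotients he carried this over to the class $\mathbf{EDA}$ of finite
semigroups whose idempotents generate a semigroup in which every regular
element is idempotent. That includes the earlier formulas of
Putcha~\cite{quiver} and Brown~\cite{Brown} for idempotent semigroups. We know
of no formula of this kind beyond $\mathbf{EDA}$, a class that does not even
contain the monoid of all maps on three points.

In this paper we remove the hypothesis on $S$. Let $z_i$ be the sum of the
idempotents $f<e$ that have height $i$ in the poset of idempotents. We show
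that right multiplication by $z_i$, on the regular elements of $eSe$ of height
$i$, is given by a symmetric positive semidefinite matrix. Let $\Lambda_i$ be
its set of non-zero eigenvalues and define rational numbers $\mu(s,e)$ by
\[\sum_{s\in S}\mu(s,e)s=\prod_{i}\prod_{\lambda\in\Lambda_i}
\Bigl(e-\frac{z_i}{\lambda}\Bigr).\]
Our main result, Theorem~\ref{main}, is that for \emph{every} finite semigroup
\[md=\sum_{s\in S}(\chi,\theta_s)_{G_e}\,\mu(s,e).\]
For an inverse semigroup this is~\eqref{classical}, term by term. No
representation of any other maximal subgroup is needed. At the price of a
limit, even the eigenvalues can be dispensed with (Theorem~\ref{limit}).

A neighbouring problem is to write down primitive idempotents of monoid
algebras. This has been done for $\mathscr R$-trivial monoids~\cite{BBBS} and
for left regular bands of groups~\cite{BBS,topology2}, among others. Margolis
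and Steinberg~\cite{MS} constructed the projective indecomposable modules for
a wide class that includes the regular monoids with right invertible sandwich
matrices. Our formula yields a primitive idempotent for each simple module of
any finite monoid in characteristic zero, given those of the maximal
subgroups.

We then remove the hypothesis on the field. Theorem~\ref{modular} gives a
multiplicity formula for Brauer characters, for every finite semigroup and
every prime $p$. Apart from an explicit finite set of primes, the rational
idempotents from characteristic zero can be used. For the remaining primes the
coefficients are $p$-adic and are given by a terminating recursion, rather
than in closed form. They are supported on products of idempotents provided
that no subgroup consisting of such products has order divisible by $p$. In
general one must also allow certain conjugates. This is unavoidable: for each
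finite group $H$ of order divisible by $p$ we construct a monoid in which the
idempotents generate only subgroups of $H$, and for which no formula on
products of idempotents exists. We also determine exactly when
\eqref{classical} holds as it stands, and show that in general there is no
formula with integer coefficients.

The paper begins with the background on finite semigroups. The next two
sections construct $\mu$ and prove the character formulas, and applications
follow. We then treat positive characteristic. The last section compares our
formulas with classical M\"obius inversion and contains the counterexamples.

Throughout, $S$ is a finite semigroup and $K$ is a field. Modules are finite
dimensional right modules, and maps act on the right. A simple module is
understood not to be annihilated by $S$.

\section{Finite Semigroups}
The facts recalled in this section are standard; see~\cite{CP,qtheor,book}.

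\subsection{Green's relations and simple modules}
Write $s\leq_{\J}t$ if $s\in S^1tS^1$. The relations $\J$, $\R$ and $\L$
identify elements generating the same two-sided, right and left ideal,
respectively. Finite semigroups are \emph{stable}: $st\J s$ implies $st\R s$,
and $st\J t$ implies $st\L t$. A $\J$-class is \emph{regular} if it contains
an idempotent, and then each of its $\R$-classes and $\L$-classes contains
one. If $e$ is an idempotent, the \emph{maximal subgroup} $G_e$ is the group
of units of $eSe$. It consists of the elements of $eSe$ that are
$\J$-equivalent to $e$. The three relations on $eSe$ are the restrictions of
those on $S$.

The following theorem is due to Clifford, Munn and Ponizovski{\u\i};
see~\cite{GMS}.

\begin{Thm}\label{CMP}
For each simple $KS$-module $U$ there is a regular $\J$-class $J$, the
\emph{apex} of $U$, such that $Us\neq0$ if and only if $s\geq_{\J}J$. If
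$e\in J$ is idempotent, then $U\mapsto Ue$ is a bijection between the
isomorphism classes of simple $KS$-modules with apex $J$ and those of simple
$KG_e$-modules.
\end{Thm}

We write $V^\sharp$ for the simple $KS$-module corresponding to $V$, and
$\chi^\sharp$ for its character if $V$ has character $\chi$. For an $\R$-class
$R$, the \emph{Sch\"utzenberger module} $KR$ has basis $R$, with
$r\cdot s=rs$ if $rs\in R$ and $r\cdot s=0$ otherwise.

\begin{Lemma}\label{simple}
Let $U$ be a simple module with apex $J$, let $c\in J$ be an idempotent and
let $R$ be its $\R$-class.
\begin{enumerate}
\item If $0\neq v\in Uc$, then $r\mapsto vr$ is a homomorphism from $KR$ onto
$U$.
\item If $0\neq v\in U$, then $vJ$ spans $U$. In particular, $J$ annihilates
no non-zero vector.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $I=S^1cS^1$. The set $I\setminus J$ annihilates $U$. If $r\in R$ and
$rs\notin R$, then $rs\in I\setminus J$ by stability. So the map in (1) is a
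homomorphism, and it is non-zero since $vc=v$. The vectors annihilated by the
ideal $I$ form a proper submodule, which must be zero. Hence for $v\neq0$ the
span of $vJ$, which is the span of $vI$, is a non-zero submodule.
\end{proof}

\subsection{Idempotents and height}
The set $E(S)$ of idempotents is ordered by $f\leq e$ if $ef=f=fe$. Thus the
idempotents below $e$ are those of $eSe$. The \emph{height} $\hgt(e)$ is the
largest $k$ for which there is a chain $f_0<\cdots<f_k=e$.

\begin{Lemma}\label{height}
Let $e,f\in E(S)$ with $f\leq_{\J}e$. Then $f$ is $\J$-equivalent to an
idempotent $f'\leq e$. Moreover $\hgt(f)\leq\hgt(e)$, with equality if and
only if $f\J e$.
\end{Lemma}
\begin{proof}
Write $f=aeb$. Replacing $a$ by $fae$ and $b$ by $ebf$, we may assume that
$a\in fSe$, $b\in eSf$ and $ab=f$. Then $f'=ba$ is an idempotent below $e$ and
$af'b=f$, so $f'\J f$. The map $x\mapsto bxa$ is an isomorphism
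$fSf\to f'Sf'$, with inverse $x\mapsto axb$. Hence
$\hgt(f)=\hgt(f')\leq\hgt(e)$, and equality forces $f'=e$. If $f\J e$, then
the opposite inequality holds by symmetry.
\end{proof}

We may therefore speak of the height of a regular $\J$-class, or of its
elements. Two comparable regular $\J$-classes of the same height are equal.

\subsection{Sieves}
From now on fix $e\in E(S)$ and put
\[M=eSe,\qquad G=G_e,\qquad h=\hgt(e).\]
The simple $KM$-modules with apex $G$ are the simple $KG$-modules, with
$M\setminus G$ acting as zero. We call them \emph{top}. The other simple
$KM$-modules have an apex of height less than $h$, and we call them
\emph{lower}. An element of $KM$ will be called a \emph{sieve} if it acts as
the identity on every top module and as zero on every lower module.

\begin{Lemma}\label{localize}
If $W$ is a $KS$-module and $V$ is a simple $KG$-module, then $[W:V^\sharp]$
is the multiplicity of the top module $V$ in the $KM$-module $We$.
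\end{Lemma}
\begin{proof}
The functor $W\mapsto We$ is exact, so it suffices to consider a simple module
$U$ with $Ue\neq0$. If $0\neq v\in Ue$, then $vKM=(vKS^1)e=Ue$, so $Ue$ is
simple. If the apex of $U$ contains $e$, then $U=V^\sharp$ for a unique $V$,
and $Ue$ is the top module $V$. Otherwise the apex contains an idempotent
$f<e$, by Lemma~\ref{height}. As $Uef\neq0$, the module $Ue$ is lower.
\end{proof}

\section{The M\"obius Function of a Finite Semigroup}
In this section Green's relations are taken in $M$. For $0\leq i<h$ let $E_i$
be the set of idempotents of $M$ of height $i$. It is non-empty, since it
contains a term of a longest chain ending in $e$. Let $X_i$ be the union of
the $\J$-classes meeting $E_i$. Put
\[z_i=\sum_{f\in E_i}f,\qquad
N_i(x,x')=\bigl|\{f\in E_i\mid xf=x'\}\bigr|\quad(x,x'\in X_i).\]

\subsection{A positivity lemma}
The matrix $N_i$ counts the edges of a directed graph, and there is no evident
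reason for it to be symmetric. The next lemma says that it is a Gram matrix.

\begin{Lemma}\label{gram}
The matrix $N_i$ is block diagonal, with one block for each $\R$-class in
$X_i$. Let $c\in E_i$ have classes $R$, $L$ and $J$, and let $C$ be the
$R\times L$ matrix with $C(r,l)=1$ if $rl=c$ and $C(r,l)=0$ otherwise.
\begin{enumerate}
\item The block of $N_i$ indexed by $R$ is $CC^\top$. It is the matrix of
$z_i$ on $KR$.
\item If $v\in KR$, viewed as a row vector, satisfies $vC=0$, then
$v\cdot s=0$ for all $s\in J$.
\item The number of ones in row $r$ of $C$ is the number of idempotents
$\L$-equivalent to $r$. Dually, the number in column $l$ is the number of
idempotents $\R$-equivalent to $l$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $rs=r'$ with $r,s,r'\in X_i$. These elements have the same height
and $r'\leq_{\J}r,s$, so all three are $\J$-equivalent. By stability, $r'\R r$
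and $r'\L s$. This gives the block decomposition, and shows that the block of
$R$ is the matrix of $z_i$ on $KR$.

Fix $r'\in R$ and choose $b$ with $r'b=c$. Since $cr'=r'$, Green's lemma shows
that $l\mapsto lr'$ is a bijection from $L$ onto the $\L$-class of $r'$. For
$r\in R$ and $l\in L$ we claim that
\begin{align}
r(lr')=r'&\iff rl=c,\label{green1}\\
lr'\ \text{is idempotent}&\iff r'l=c.\label{green2}
\end{align}
If $rl=c$, then $rlr'=cr'=r'$. If $rlr'=r'$, then multiplying by $b$ and using
$lc=l$ gives $rl=c$. This is~\eqref{green1}. If $r'l=c$, then
$lr'lr'=lcr'=lr'$. Conversely, if $lr'$ is idempotent, then it is a right
identity for its $\L$-class. So $r'(lr')=r'$, and $r'l=c$ by~\eqref{green1}.

Every $f\in E_i$ with $rf=r'$ lies in the $\L$-class of $r'$. Therefore
\[N_i(r,r')=\bigl|\{l\in L\mid rl=c=r'l\}\bigr|=(CC^\top)(r,r'),\]
which proves (1). Now let $s\in J$. The coefficient of $r'$ in $v\cdot s$ is
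zero unless $s=lr'$ for some $l\in L$. In that case it is the $l$-entry of
$vC$, by~\eqref{green1}. This proves (2). Item (3) follows
from~\eqref{green2} and its dual.
\end{proof}

Thus $N_i$ is symmetric and positive semidefinite, and its row sums are at
most $|E_i|$. So its set $\Lambda_i$ of non-zero eigenvalues lies in the
interval $(0,|E_i|]$. Put
\[q_i(t)=\prod_{\lambda\in\Lambda_i}\Bigl(1-\frac t\lambda\Bigr),\qquad
\kappa=\prod_{i<h}\prod_{\lambda\in\Lambda_i}\lambda.\]
Each $\Lambda_i$ is a Galois stable set of algebraic integers. Hence $\kappa$
is a positive integer and $q_i$ has coefficients in $\ZZ[1/\kappa]$. One can
read off $q_i$ from the minimal polynomial of $N_i$, without finding its
roots. When a polynomial is evaluated in $KM$, its constant term is read as a
multiple of $e$.

\begin{Prop}\label{kill}
Suppose that $\kappa\neq0$ in $K$. Then $q_i(z_i)$ annihilates every simple
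$KM$-module whose apex has height $i$.
\end{Prop}
\begin{proof}
Let $U$ be such a module and $J$ its apex. Choose an idempotent $c\in J$, and
let $R$ and $C$ be as in Lemma~\ref{gram}. Put $N=CC^\top$. Since $N$ is
diagonalizable, $q_i(N)N=0$. The rational matrix $D=q_i(N)C$ then satisfies
$DD^\top=q_i(N)Nq_i(N)=0$, and so $D=0$. The identity $q_i(N)C=0$ holds over
$\ZZ[1/\kappa]$ and hence over $K$. By Lemma~\ref{gram}, the subspace
$KR\cdot q_i(z_i)$ is annihilated by $J$. By Lemma~\ref{simple}(1) the same is
true of $Uq_i(z_i)$, which is therefore zero by Lemma~\ref{simple}(2).
\end{proof}

\subsection{Definition of the M\"obius function}
Define $y_e\in\QQ M$ and the numbers $\mu(s,e)$ by
\begin{equation}\label{definemu}
y_e=q_0(z_0)q_1(z_1)\cdots q_{h-1}(z_{h-1})=\sum_{s\in S}\mu(s,e)s,
\end{equation}
where the empty product is $e$. So $\mu(s,e)$ is a signed and weighted count
of the factorizations of $s$ into idempotents of weakly increasing height. It
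vanishes unless $s$ is a product of idempotents $f\leq e$.

\begin{Thm}\label{sieve}
The element $y_e$ commutes with $G$. It is a sieve over every field in which
$\kappa\neq0$, and in particular over every field of characteristic zero.
\end{Thm}
\begin{proof}
Conjugation by an element of $G$ is an automorphism of $M$, so it permutes
$E_i$ and fixes $z_i$. On a top module every $z_i$ acts as zero, and
$q_i(0)=1$. On a lower module one of the factors in~\eqref{definemu} acts as
zero, by Proposition~\ref{kill}.
\end{proof}

Let us check that $\mu$ extends the classical M\"obius function. If $S$ is an
inverse semigroup, then each $\R$-class and each $\L$-class has exactly one
idempotent. By Lemma~\ref{gram} every $N_i$ is an identity matrix, so
$\kappa=1$ and $y_e=\prod_i(e-z_i)$. The idempotents of $M$ form a
semilattice, and the homomorphisms $\delta_x$ given by $\delta_x(f)=1$ for
$x\leq f$ and $\delta_x(f)=0$ otherwise separate the elements of its
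algebra~\cite{Solomon}. If $x<e$ has height $i$, then $\delta_x(z_i)=1$. Thus
$\delta_x(y_e)=0$ for $x<e$, while $\delta_e(y_e)=1$. The element
$\sum_{f\leq e}\mu_E(f,e)f$ takes the same values, so it equals $y_e$.

\section{Character Formulas for Multiplicities}
Let $K$ have characteristic zero. Characters are extended linearly to $KS$.
For functions $\alpha,\beta\colon G\to K$ put
\[(\alpha,\beta)_G=\frac1{|G|}\sum_{g\in G}\alpha(g\inv)\beta(g).\]
If $\theta$ is a character of $S$ and $s\in S$, let $\theta_s$ be the function
$g\mapsto\theta(sg)$ on $G$. We can now prove our main result.

\begin{Thm}\label{main}
Let $S$ be any finite semigroup, $e\in E(S)$ and $K$ a field of characteristic
zero. Let $V$ be a simple $KG_e$-module with character $\chi$, and put
$d=\dim_K\End_{KG_e}(V)$. If $W$ is a $KS$-module with character $\theta$ and
$m=[W:V^\sharp]$, then
\[md=\sum_{s\in S}(\chi,\theta_s)_{G_e}\,\mu(s,e).\]
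\end{Thm}
\begin{proof}
The restriction of $\theta$ to $KM$ is the character of $We$. Let $g\in G$ and
compute the trace of $y_eg$ along a composition series of $We$. By
Theorem~\ref{sieve}, a lower factor contributes zero and a top factor $V'$
contributes $\chi_{V'}(g)$. Lemma~\ref{localize} then gives
\begin{equation}\label{topchar}
\sum_{s\in S}\theta_s(g)\mu(s,e)=\theta(y_eg)
=\sum_{V'}[W:V'^\sharp]\,\chi_{V'}(g),
\end{equation}
where $V'$ runs over the simple $KG$-modules. Pair both sides with $\chi$.
Since $(\chi,\chi_{V'})_G$ is $d$ for $V'=V$ and zero otherwise, the theorem
follows.
\end{proof}

The proof applies to any sieve in place of $y_e$. In particular, each $q_i$
may be replaced by any polynomial multiple of it with constant term $1$.

Positivity also allows us to do without the polynomials $q_i$. The resulting
formula is written down from the poset $E(S)$ alone.

\begin{Thm}\label{limit}
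In the situation of Theorem~\ref{main}, let $K=\CC$ and let $a_i=z_i/|E_i|$ be
the average of the idempotents $f<e$ of height $i$. Then
\[m=\lim_{n\to\infty}\frac1{|G|}\sum_{g\in G}\chi(g\inv)\,
\theta\Bigl((e-a_0)^{n^h}(e-a_1)^{n^{h-1}}\cdots(e-a_{h-1})^{n}\,g\Bigr).\]
\end{Thm}
\begin{proof}
Let $w_n$ be the product preceding $g$. It acts as the identity on top
modules. By the proof of Theorem~\ref{main}, it suffices to show that $w_n$
tends to zero on each lower module $U$. Let the apex of $U$ have height $i$,
and fix an operator norm on $U$. For $j<i$ the element $a_j$ annihilates $U$,
by Lemma~\ref{height}. By Proposition~\ref{kill}, the operator $e-a_i$ is
diagonalizable on $U$ with eigenvalues of the form
$1-\lambda/|E_i|\in[0,1)$. Hence there are constants $0<\delta<1$ and
$D\geq1$ such that
\[\|w_n\|\leq D\,\delta^{\,n^{h-i}}D^{\,hn^{h-i-1}},\]
where the last factor bounds the terms with $j>i$. The right hand side tends
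to zero.
\end{proof}

The element $w_n$ is the expected value of a product $(e-f_1)(e-f_2)\cdots$ of
independent random factors, with $n^{h-i}$ of the $f_j$ drawn uniformly from
$E_i$. So Theorem~\ref{limit} is a randomized form of the
inclusion--exclusion identity $\sum_f\mu_E(f,e)f=\prod_{f<e}(e-f)$, which
holds in a semilattice.

\section{Applications to Idempotents and Projective Modules}
The field $K$ still has characteristic zero.

\subsection{Primitive idempotents}
We apply a standard lifting polynomial to $y_e$. With $n=|M|$, put
\begin{equation}\label{epsilon}
\varepsilon_e=e-(e-y_e^n)^n\in\ZZ[1/\kappa]M.
\end{equation}

\begin{Cor}\label{idempotents}
The element $\varepsilon_e$ is an idempotent sieve commuting with $G$.
\begin{enumerate}
\item For every $KS$-module $W$ there is an isomorphism of $KG$-modules
$W\varepsilon_e\cong\bigoplus_V V^{\oplus[W:V^\sharp]}$.
\item If $S$ is a monoid and $\eta$ is an idempotent of $KG$ with
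$\eta KG\cong V$ simple, then $\varepsilon_e\eta$ is a primitive idempotent of
$KS$, and $\varepsilon_e\eta KS$ is the projective cover of $V^\sharp$.
\end{enumerate}
\end{Cor}
\begin{proof}
The element $y_e(e-y_e)$ annihilates all simple $KM$-modules. So it lies in
the radical, and its $n$th power is zero. The polynomial $F(t)=1-(1-t^n)^n$ is
divisible by $t^n$, and $1-F(t)$ is divisible by $(1-t)^n$. Hence
$\varepsilon_e=F(y_e)$ is idempotent. It is a sieve because $F(0)=0$ and
$F(1)=1$, and it commutes with $G$ because $y_e$ does.

The trace of $g\in G$ on $W\varepsilon_e$ is $\theta(\varepsilon_eg)$, so (1)
follows from~\eqref{topchar}, applied to the sieve $\varepsilon_e$. For (2),
the semisimple quotient of $KM$ is the product of $KG$ with the blocks of the
lower modules. The image of $\varepsilon_e\eta$ in it is $(\eta,0)$, which is
primitive. So $\varepsilon_e\eta$ is primitive in $KM=e(KS)e$, and hence in
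$KS$. Finally, $V^\sharp\varepsilon_e\eta=V\eta\neq0$.
\end{proof}

\subsection{The Cartan matrix}
Thi\'ery~\cite{Thiery} expressed the Cartan matrix of a monoid through fixed
points and the character table. The next corollary removes the table.

\begin{Cor}
Let $S$ be a finite monoid and let $\chi$ and $\psi$ be irreducible complex
characters of $G_e$ and $G_f$. The multiplicity of $\psi^\sharp$ in the
projective cover of $\chi^\sharp$ is
\[\sum_{g\in G_e,\ g'\in G_f}
\frac{\chi(g\inv)\psi({g'}\inv)}{|G_e||G_f|}
\sum_{s,t\in S}\mu(s,e)\mu(t,f)\,\bigl|\{x\in S\mid sgxtg'=x\}\bigr|.\]
\end{Cor}
\begin{proof}
Let $\beta(a,b)$ be the trace of $x\mapsto axb$ on $\CC S$. By
Corollary~\ref{idempotents}, the projective cover has character
$b\mapsto\beta(\varepsilon_e\eta,b)$. For fixed $b$, the functional
$a\mapsto\beta(a,b)$ on $\CC M$ vanishes on commutators and on the radical. It
is thus a linear combination of irreducible characters of $M$. Each of these
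takes the same value on $\varepsilon_e\eta$ as on
$|G|\inv\sum_g\chi(g\inv)y_eg$, namely $1$ for the top character $\chi$ and
$0$ for the others. So we may replace the former element by the latter. Now
apply Theorem~\ref{main} at $f$.
\end{proof}

\subsection{The full transformation monoid}
Let $\mathfrak T_n$ be the monoid of all maps on $\{1,\ldots,n\}$. If $e$ has
rank $r$, then $e\mathfrak T_ne\cong\mathfrak T_r$, so it is enough to treat
$e=1$. There are $b_r=\binom nr r^{n-r}$ idempotents of rank $r$. They have
height $r-1$, so their sum is $z_{r-1}$.

\begin{Prop}
The element
\[\prod_{r=1}^{n-1}\binom{b_r-z_{r-1}}{b_r}
=\prod_{r=1}^{n-1}\prod_{k=1}^{b_r}\Bigl(1-\frac{z_{r-1}}k\Bigr)\]
is a sieve in $K\mathfrak T_n$. It may thus replace $y_1$ in
Theorem~\ref{main} and in~\eqref{epsilon}.
\end{Prop}
\begin{proof}
An $\R$-class $R$ of rank $r$ can be identified with the set of injections
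from an $r$-element set into $\{1,\ldots,n\}$. The action of $z_{r-1}$ on
$\QQ R$ commutes with the left action of $\mathfrak S_r$ and, by the proof of
Theorem~\ref{sieve}, with the right action of $\mathfrak S_n$. By Pieri's
rule, $\QQ R$ is the sum of the tensor products of Specht modules
$S^\alpha\otimes S^\nu$ with $\nu/\alpha$ a horizontal strip, each taken once.
These are absolutely irreducible, so $z_{r-1}$ acts on each by a rational
scalar. Therefore $\Lambda_{r-1}\subseteq\{1,\ldots,b_r\}$, and $q_{r-1}(t)$
divides $\prod_{k=1}^{b_r}(1-t/k)$.
\end{proof}

For example, take $n=3$. The matrix $N_0$ is the $3\times3$ matrix of ones. An
$\R$-class of rank two consists of the six pairs $(i,j)$ with $i\neq j$. Of
the six idempotents of rank two, two fix a given pair, two change one of its
entries and two annihilate it. So each block of $N_1$ is $2I$ plus the
adjacency matrix of a hexagon, and has eigenvalues $4,3,3,1,1,0$. Thus
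\[y_1=\Bigl(1-\frac{z_0}3\Bigr)(1-z_1)\Bigl(1-\frac{z_1}3\Bigr)
\Bigl(1-\frac{z_1}4\Bigr).\]

\section{Multiplicities in Positive Characteristic}
Now let $K$ have characteristic $p>0$. Two difficulties arise. Positivity is
lost at the primes dividing $\kappa$, and Brauer characters are not traces of
the given representation. We deal with the second one first.

\subsection{Brauer characters}
Let $\mathcal O$ be the ring of Witt vectors of an algebraic closure $\ov K$,
so that $\ZZ_p\subseteq\mathcal O$ and $\mathcal O/p\mathcal O=\ov K$. A bar
over an element denotes reduction modulo $p$. For a square matrix $A$ over
$\ov K$, let $\br(A)\in\mathcal O$ be the sum of the Teichm\"uller lifts of
its eigenvalues. The \emph{Brauer character} of a representation $\rho$ of $S$
is $\theta(s)=\br(\rho(s))$. We define it on all of $S$, as the Brauer lift is
defined in~\cite{modular}, and extend it linearly to $\ZZ_pS$. Note that
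$\theta(ab)=\theta(ba)$.

In general $\theta(a)\neq\br(\rho(\ov a))$. The next lemma gives a case of
equality. Its proof is the classical necklace argument for traces of $p$th
powers; compare~\cite{Ronyai}.

\begin{Lemma}\label{necklace}
If $a\in\ZZ_pS$ satisfies $a^{p^k}=a$ for some $k\geq1$, then
$\theta(a)=\br(\rho(\ov a))$.
\end{Lemma}
\begin{proof}
Let $\tau$ be a linear functional on an algebra, with $\tau(xy)=\tau(yx)$.
Grouping the words of length $p^r$ into classes under rotation gives
\begin{equation}\label{rotate}
\tau\bigl((x_1+\cdots+x_n)^{p^r}\bigr)
=\sum_{j=0}^r p^{r-j}\sum_w\tau\bigl(w^{p^j}\bigr),
\end{equation}
where $w$ runs over the primitive words of length $p^{r-j}$ in the $x_i$, up
to rotation.

We first show that a square matrix $X$ over $\mathcal O$ satisfies
\begin{equation}\label{congruence}
\tr\bigl(X^{p^r}\bigr)\equiv\br\bigl(\ov X^{p^r}\bigr)\pmod{p^{r+1}}.
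\end{equation}
After conjugating we may write $X=X_1+pX_2$, where $X_1$ is triangular with
Teichm\"uller lifts on the diagonal. Apply~\eqref{rotate} to this sum. A word
involving $pX_2$ contributes a multiple of $p^{r-j+p^j}$, and hence of
$p^{r+1}$. The only other term is $\tr(X_1^{p^r})=\br(\ov X^{p^r})$.

Now write $a=\sum_sa_ss$, choose a lift $X_s$ of each matrix $\rho(s)$, and
put $X=\sum_sa_sX_s$. Expand both $\theta(a^{p^r})$ and $\tr(X^{p^r})$
by~\eqref{rotate}. Consider a word $s_1\cdots s_l$ with $l=p^{r-j}$. By
\eqref{congruence}, applied to $X_{s_1}\cdots X_{s_l}$ with exponent $p^j$,
its contributions to the two inner sums agree modulo $p^{j+1}$. Therefore
\[\theta\bigl(a^{p^r}\bigr)\equiv\tr\bigl(X^{p^r}\bigr)
\equiv\br\bigl(\rho(\ov a)^{p^r}\bigr)\pmod{p^{r+1}}.\]
When $k$ divides $r$, the outer terms are $\theta(a)$ and $\br(\rho(\ov a))$.
Let $r$ tend to infinity.
\end{proof}

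\subsection{A subsemigroup that suffices}
For an idempotent $f<e$, let $H_f$ be the group of those elements of $G_f$
that are products of idempotents of $M$ in the $\J$-class of $f$. Let
$\widetilde H_f=H_f$ if $p\nmid|H_f|$, and otherwise let $\widetilde H_f$ be
the normal closure of $H_f$ in $G_f$. Let $T$ be the subsemigroup generated by
all the $\widetilde H_f$. It is contained in $M\setminus G$, it contains every
idempotent $f<e$, and it is invariant under conjugation by $G$.

We need Graham's theorem~\cite{Graham}, \cite[Section~4.13]{qtheor}. For a
regular $\J$-class $J$, let $J^0$ be the semigroup $J\cup\{0\}$ in which
products leaving $J$ are zero. The theorem says that $J^0$ is isomorphic to a
Rees matrix semigroup $\mathscr M^0(\Gamma,A,B,P)$ with the following two
properties. The matrix $P$ is block diagonal, with blocks $P_\alpha$ indexed
by $B_\alpha\times A_\alpha$. If $\Gamma_\alpha$ is the subgroup generated by
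the non-zero entries of $P_\alpha$, then the non-zero products of idempotents
are exactly the elements of the sets
$A_\alpha\times\Gamma_\alpha\times B_\alpha$.

\begin{Lemma}\label{unit}
For each lower simple $KM$-module $U$, some element of $\FF_pT$ acts as the
identity on $U$.
\end{Lemma}
\begin{proof}
Let $J$ be the apex of $U$, with coordinates as in Graham's theorem. Define
$\widetilde\Gamma_\alpha$ from $\Gamma_\alpha\leq\Gamma$ by the same rule as
$\widetilde H_f$. If $f=(a,P_{ba}\inv,b)$ is an idempotent in block $\alpha$,
then $(a,x,b)\mapsto xP_{ba}$ is an isomorphism $G_f\to\Gamma$ taking $H_f$
onto $\Gamma_\alpha$. So
$\widetilde H_f=\{a\}\times\widetilde\Gamma_\alpha\times\{b\}$. Multiplying on
both sides by products of idempotents shows that $T$ contains
$A_\alpha\times\widetilde\Gamma_\alpha\times B_\alpha$.

Let $\mathfrak r$ be the radical of $\FF_p\Gamma$. The image of
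$\FF_p\widetilde\Gamma_\alpha$ in $\FF_p\Gamma/\mathfrak r$ is semisimple.
This follows from Maschke's theorem if $p\nmid|\Gamma_\alpha|$, and from
Clifford's theorem on normal subgroups otherwise. Matrices over a semisimple
ring have generalized inverses. So there are $A_\alpha\times B_\alpha$
matrices $Q_\alpha$ over $\FF_p\widetilde\Gamma_\alpha$ with
$P_\alpha Q_\alpha P_\alpha\equiv P_\alpha$ modulo $\mathfrak r$. Let $Q$ be
their block diagonal sum.

Identify $\FF_pJ$, with the multiplication of $J^0$, with the algebra of
$A\times B$ matrices over $\FF_p\Gamma$ under the product $X*Y=XPY$. Then $Q$
corresponds to an element $u\in\FF_pT$. The matrices with entries in
$\mathfrak r$ form a nilpotent ideal. This ideal annihilates $U$, because $U$
is simple over $KJ$ by Lemma~\ref{simple}(2). It contains
\[X*Q*Y-X*Y=X(PQP-P)Y\]
for all $X$ and $Y$. Since $UJ$ spans $U$, it follows that $vu-v$ is
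annihilated by $J$ for every $v\in U$. So $vu=v$, again by
Lemma~\ref{simple}(2).
\end{proof}

\subsection{The multiplicity formula}
The ring $\ZZ_pM$ is profinite, so for each of its elements $x$ the limit
$x^\omega=\lim x^{n!}$ exists and is idempotent. If $x^\omega=0$, then $\ov x$
is nilpotent. Let $g\in G$ be \emph{$p$-regular}, that is, of order prime to
$p$. Let $\sigma_1,\sigma_2,\ldots$ run periodically through the sums of the
orbits of $\langle g\rangle$ acting on $T$ by conjugation. Define
\begin{equation}\label{recursion}
\pi_0=e,\qquad \pi_k=\pi_{k-1}-(\pi_{k-1}\sigma_k\pi_{k-1})^\omega.
\end{equation}
If $T$ is empty, put $\pi_k=e$ for all $k$. Refining an idempotent step by
step in this way is in the spirit of~\cite{BBBS}.

\begin{Prop}\label{modsieve}
The sequence~\eqref{recursion} is constant for $k\geq|M|^2$. Its final value
$\pi(g)$ is an idempotent in $e+\ZZ_pT$ that commutes with $g$, and its
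reduction modulo $p$ is a sieve over every field of characteristic $p$.
\end{Prop}
\begin{proof}
By induction, $\pi_k$ is an idempotent in $e+\ZZ_pT$ that commutes with $g$
and satisfies $\pi_k\pi_{k-1}=\pi_k=\pi_{k-1}\pi_k$. The rank of
$\pi_k\ZZ_pM$ drops whenever $\pi_k$ changes, which can happen at most $|M|$
times. If there is no change during a full period of the $\sigma_k$, then
there is none afterwards. This proves the first assertion. It also shows that
$\ov\pi\,\ov\sigma_k\ov\pi$ is nilpotent for every $k$, where $\pi=\pi(g)$.

Let $\mathscr B$ be the algebra of elements of $\FF_pT$ commuting with $g$. It
is spanned by the $\ov\sigma_k$, and $\ov\pi\in e+\mathscr B$. So
$\ov\pi\mathscr B\ov\pi$ is a finite dimensional algebra spanned by nilpotent
elements. By a theorem of Wedderburn~\cite[Section~2.3]{Herstein}, such an
algebra is nilpotent.

Let $U$ be a lower module and take $u$ as in Lemma~\ref{unit}. The conjugates
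of $u$ under $\langle g\rangle$ also act as the identity on $U$. Averaging
them, we may assume that $u\in\mathscr B$. Then the idempotent $\ov\pi$ acts
on $U$ in the same way as the nilpotent element $\ov\pi u\ov\pi$, and so it
acts as zero. On a top module $T$ acts as zero, and so $\ov\pi$ acts as the
identity.
\end{proof}

Write $\pi(g)=\sum_s\mu_g(s,e)s$, with $\mu_g(s,e)\in\ZZ_p$.

\begin{Thm}\label{modular}
Let $S$ be any finite semigroup, $e\in E(S)$ and $K$ a field of characteristic
$p>0$. Let $V$ be a simple $KG_e$-module, put $d=\dim_K\End_{KG_e}(V)$, and
let $\Phi$ be the Brauer character of its projective cover. If $W$ is a
$KS$-module with Brauer character $\theta$ and $m=[W:V^\sharp]$, then
\[md=\frac1{|G_e|}\sum_{g}\Phi(g\inv)\sum_{s\in\{e\}\cup T}
\theta(sg)\,\mu_g(s,e),\]
where $g$ runs over the $p$-regular elements of $G_e$. Moreover:
\begin{enumerate}
\item if the idempotents of $eSe$ generate a semigroup with no subgroup of
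order divisible by $p$, then only products of idempotents $s$ occur;
\item if $p\nmid\kappa$, then the formula also holds with the coefficients of
$\varepsilon_e$ in place of $\mu_g(s,e)$, for all $g$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $g$ be $p$-regular and choose $k\geq1$ with $g^{p^k}=g$. Since $\pi(g)$ is
an idempotent commuting with $g$, the element $a=\pi(g)g$ satisfies
$a^{p^k}=a$. By Lemma~\ref{necklace}, $\theta(a)$ is the sum of the lifted
eigenvalues of $\ov a$ on $We$. Compute these along a composition series.
Proposition~\ref{modsieve} and Lemma~\ref{localize} give
\[\sum_s\theta(sg)\mu_g(s,e)=\sum_{V'}[W:V'^\sharp]\,\varphi_{V'}(g),\]
where $\varphi_{V'}$ is the Brauer character of the simple $KG$-module $V'$.
By~\cite[Section~18.1]{Serre}, applied over $\ov K$, the number
$|G|\inv\sum_g\Phi(g\inv)\varphi_{V'}(g)$ is the dimension of the space of
homomorphisms from the projective cover of $V$ to $V'$. This is $d$ for $V'=V$
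and zero otherwise, which proves the formula.

In case (1) we have $\widetilde H_f=H_f$ for all $f$, so $T$ is generated by
idempotents. In case (2), $\varepsilon_e$ is an idempotent of $\ZZ_pM$
commuting with $G$, and its reduction is a sieve by Theorem~\ref{sieve}. These
are the only properties of $\pi(g)$ that we used.
\end{proof}

For an inverse semigroup $\kappa=1$ and
$\varepsilon_e=\sum_{f\leq e}\mu_E(f,e)f$. So (2) gives the modular form
of~\eqref{classical} at every prime.

\section{Comparison with Classical M\"obius Inversion}
We conclude by showing that the new features of our formulas are forced.

\subsection{The range of the classical formula}
A finite semigroup is a \emph{block group} if each $\R$-class and each
$\L$-class contains at most one idempotent. Formula~\eqref{classical} makes
sense for any $S$, with $\mu_E$ the M\"obius function of $E(S)$ itself rather
than that of a quotient.

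\begin{Prop}
Formula~\eqref{classical} holds over $\CC$ for all $e$, $\chi$ and $\theta$ if
and only if $eSe$ is a block group for every $e\in E(S)$.
\end{Prop}
\begin{proof}
Suppose that $M=eSe$ is a block group. By Lemma~\ref{gram}, each $N_i$ is an
identity matrix. Let $R$ be an $\R$-class in $X_i$, and for $r\in R$ let $f_r$
be the idempotent in its $\L$-class. For $x\in E(M)$ we claim that
$r\cdot x=r$ in $\CC R$ if $f_r\leq x$, and that $r\cdot x=0$ otherwise. The
first case is clear. Suppose that $r'=rx\in R$, and put $f=f_{r'}$. From
$r'x=r'$ we get $fx=f$. So $xf$ is an idempotent $\L$-equivalent to $f$,
whence $xf=f$ and $f\leq x$. Also $rf=rxf=r'$, so $N_i(r,r')\neq0$ and $r'=r$.
This proves the claim. Since $\sum_{f_r\leq x\leq e}\mu_E(x,e)=0$, the element
$\sum_x\mu_E(x,e)x$ annihilates $\CC R$. By Lemma~\ref{simple} it is a sieve,
and~\eqref{classical} follows.

Conversely, assume~\eqref{classical}. Let $J$ be a regular $\J$-class of $M$
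and $c\in J$ an idempotent. Let $U$ be the simple $\CC S$-module corresponding
to the trivial module of $G_c$, and let $\theta$ be its character. For
$x\in E(M)$, multiply~\eqref{classical} at $x$ by the degree of $\chi$ and sum
over $\chi$. We find that $\sum_{f\leq x}\theta(f)\mu_E(f,x)$ is $1$ if
$x\in J$ and $0$ otherwise. By M\"obius inversion, $\dim Ue=\theta(e)$ is the
number of idempotents in $J$. On the other hand, Lemma~\ref{simple} shows that
$Ue$ is spanned by the vectors $vr$, where $v$ spans $Uc$ and $r$ runs over
the $\R$-class of $c$ in $M$. The vector $vr$ depends only on the orbit
$G_cr$, that is, on the $\L$-class of $r$. So $J$ has at least as many
$\L$-classes as idempotents, and each $\L$-class contains exactly one. The
same argument for the dual module treats the $\R$-classes.
\end{proof}

\subsection{Counterexamples}
Let $\Gamma$ be a finite group and let $H\leq\Gamma$ be generated by
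$\gamma_1,\ldots,\gamma_k$. Let $S$ be the Rees matrix semigroup over $\Gamma$
with sandwich matrix
\[P=\begin{pmatrix}1&1&\cdots&1\\1&\gamma_1&\cdots&\gamma_k\end{pmatrix},\]
with an identity $1$ adjoined. The columns are indexed by $A=\{0,\ldots,k\}$
and the rows by $B=\{0,1\}$. The products of idempotents form the submonoid
$\{1\}\cup(A\times H\times B)$. We identify $\Gamma$ with the maximal subgroup
$\{0\}\times\Gamma\times\{0\}$ and call its identity $f$. Since
$(a,x,b)=(a,1,0)(0,x,b)$, every ordinary or Brauer character satisfies
\begin{equation}\label{reduce}
\theta\bigl((a,x,b)\bigr)=\theta(xP_{ba}).
\end{equation}

The simple modules are the one-dimensional module $Z$ with apex $\{1\}$ and
the modules $V^\sharp$, for $V$ a simple $K\Gamma$-module. The dimension of
$V^\sharp$ is the rank of $P$ as a map $V^B\to V^A$~\cite{LP}. The kernel of
this map consists of the pairs $(-v,v)$ with $v$ fixed by $H$. Hence
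\begin{equation}\label{dimension}
\dim V^\sharp=2\dim V-\dim V^H.
\end{equation}

\begin{Prop}\label{noninteger}
Let $\Gamma=H$ be cyclic of order $n\geq2$, and let $k=1$. Suppose that
$[W:Z]=\sum_sc_s\theta(s)$ for every $\CC S$-module $W$, where $\theta$ is the
character of $W$. Then the $c_s$ are not all integers, and at least $n$ of
them are non-zero.
\end{Prop}
\begin{proof}
Counting dimensions with~\eqref{dimension} gives
\[[W:Z]=\theta(1)-2\theta(f)+\frac1n\sum_{x\in H}\theta(x).\]
The $n+1$ irreducible characters span the space of functions on $\{1\}\cup H$.
So by~\eqref{reduce}, for each $\gamma\in H$ the sum of the $c_{(a,x,b)}$ with
$xP_{ba}=\gamma$ is $1/n$ or $1/n-2$.
\end{proof}

Thus no integer-valued function, and in particular no M\"obius function of a
poset, can take the place of $\mu$ in Theorem~\ref{main}. Moreover, all these
monoids have five idempotents, related in the same way by the natural order
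and by $\R$ and $\L$. By Proposition~\ref{noninteger}, no finite linear
combination of words in the idempotents works for every $n$. So a formula that
depends only on this structure, as Theorem~\ref{limit} does, cannot be finite.

Our last example shows that the hypothesis in Theorem~\ref{modular}(1) is
optimal.

\begin{Prop}
Let $H$ be any finite group of order divisible by $p$, and let $K$ be
algebraically closed of characteristic $p$. There is a finite monoid $S$ with
trivial group of units such that:
\begin{enumerate}
\item every non-trivial maximal subgroup of $\langle E(S)\rangle$ is
isomorphic to $H$;
\item there are two $KS$-modules whose Brauer characters agree on
$\langle E(S)\rangle$, but in which the simple module with apex $\{1\}$ has
different multiplicities.
\end{enumerate}
\end{Prop}
\begin{proof}
Choose a prime $\ell\neq p$ and let $\Gamma=(\ZZ/\ell\ZZ)^H\rtimes H$ be the
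regular wreath product. The monoid $S$ constructed above satisfies (1). Let
$V$ be induced from a linear character of $(\ZZ/\ell\ZZ)^H$ that is
non-trivial on exactly one coordinate. The $|H|$ conjugates of this character
are distinct, so $V$ is simple. Its restriction to $H$ is the regular module
$KH$. By~\eqref{dimension}, $\dim V^\sharp=2|H|-1$.

Let $V_1,\ldots,V_r$ be the composition factors of $KH$, listed with
multiplicity and viewed as $\Gamma$-modules through $\Gamma\to H$. Let $\nu$
of them be trivial. As $p$ divides $|H|$, the fixed vector $\sum_{x\in H}x$
lies in the augmentation ideal, and so $\nu\geq2$. By~\eqref{dimension}, the
module
\[W=Z^{\oplus(\nu-1)}\oplus V_1^\sharp\oplus\cdots\oplus V_r^\sharp\]
has dimension $(\nu-1)+(2|H|-\nu)=2|H|-1$. So the Brauer characters of $W$ and
$V^\sharp$ agree at $1$. On $H$ both are the Brauer character of $KH$. By
\eqref{reduce} they agree on all of $\langle E(S)\rangle$. But
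$[W:Z]=\nu-1>0$, whereas $[V^\sharp:Z]=0$.
\end{proof}

\end{document}
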